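# A one-page proof of Marx's lower bound for colorful subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marx proved that, under the Exponential-Time Hypothesis (ETH), detecting certain colorful $k$-vertex patterns of maximum degree 3 requires time $n^{\Omega(k/\log k)}$. We prove this by one deterministic, parsimonious reduction from 3-SAT. The reduction deals the variables evenly into piles, and its analysis counts the binary strings with a prescribed substring. It needs no expanders, Beneš networks, edge colorings or degree reduction. One more paragraph gives the linkage-capacity theorem of Curticapean, Döring, Neuen and Wang.

## 1. Introduction

Fix a graph $H$. An instance of $\mathrm{ColSub}(H)$ is an $n$-vertex graph $G$ whose vertices are colored by the vertices of $H$. A *colorful copy* of $H$ is a choice of one vertex $g_z$ of each color $z$ such that $g_zg_{z'}\in E(G)$ whenever $zz'\in E(H)$. The problem asks whether such a copy exists, and $\#\mathrm{ColSub}(H)$ asks for the number of copies.

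We reprove the two main theorems of Curticapean, Döring, Neuen and Wang [3]. The first is due to Marx [13].

**Theorem A** ([3, Theorem 1.1]). *Assuming ETH, there are a constant $\alpha>0$ and graphs $H_2,H_3,\dots$ such that $H_k$ has $k$ vertices and maximum degree at most 3, and $\mathrm{ColSub}(H_k)$ has no $O(n^{\alpha k/\log k})$-time algorithm.*

The second concerns the linkage capacity $\gamma(H)$, whose definition is recalled in Section 3.

**Theorem B** ([3, Theorem 1.3]). *Assuming ETH, there is a constant $\alpha>0$ such that no fixed graph $H$ admits an $O(n^{\alpha\gamma(H)})$-time algorithm for $\mathrm{ColSub}(H)$.*

We also prove both statements for $\#\mathrm{ColSub}$ under the counting hypothesis #ETH.

### Previous proofs

Marx [13] derived Theorem A from a lower bound in terms of treewidth, using approximate max-flow min-cut theorems and expanders. Jaffke, Lima, Masařík, Pilipczuk and Souza [10] gave a simplified, randomized embedding. Karthik, Marx, Pilipczuk and Souza [11] gave a streamlined deterministic proof that cites explicit expanders and Leighton–Rao routing.

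The simplest proof we know of is that of [3]. It starts from 3-coloring in bounded-degree graphs and splits the edges into matchings. It then routes each matching along disjoint paths in a Beneš network, using a recursion that 2-colors a conflict graph at each level. These three steps remain even if one removes the general theory of blow-ups and linkage capacity from that proof.

### What is new

The new contribution is the proof, which needs none of those three steps. We fix one walk for every pair of terminals before seeing the formula. We then distribute the variables so that every walk carries at most its fair share, up to an additive constant. Since the walks need not be disjoint and do not depend on the input, no routing problem has to be solved. It suffices to count the walks through each vertex, and in a de Bruijn graph this count is immediate.

Section 2 is the whole proof of Theorem A. Section 3 proves Theorem B without the algorithm for finding linkages in [3, Appendix B]. Section 4 contains further consequences and is not needed for either theorem.

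The individual ideas have precedents. Turning bags of variables into a colored graph is standard [11, 13]. Making traffic uniform by spreading it over intermediate destinations is the idea of Valiant and Brebner [17], and balancing steps in this spirit occur in the treewidth arguments of [13] and [3, Section 6]. Our notion of load is a variant of the forwarding index [2]. The sliding-window walks in de Bruijn graphs are classical. Constraint systems have also been embedded in these graphs, by permutation routing, in work on PCPs; see [6].

### The status of ETH

Two preprints of October 2026, by OpenAI and by Anthropic, are reported to refute ETH and #ETH; see [14]. This would make Theorems A and B vacuously true. We make no use of it. The content of the theorems is a reduction, and ours (Lemma 1) is unconditional. Section 4.3 shows what it gives under a weaker hypothesis that remains open.

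### Conventions

Logarithms are binary. Clauses have at most three literals, and every variable occurs in some clause. Algorithms read their input, so running times $O(n^c)$ with $c<1$ are trivially excluded, as in [3].

The only external fact used for Theorems A and B is the standard consequence of the Sparsification Lemma, on which the earlier proofs also rely.

> **Fact** ([9]; [4] for counting). Under ETH there is $\varepsilon>0$ such that 3-SAT with $m$ clauses cannot be solved in time $2^{\varepsilon m}\mathrm{poly}(m)$. The same holds for #3-SAT under #ETH.

## 2. Proof of Theorem A

A *routing* in $H$ consists of vertices $a_1,\dots,a_s$ and $b_1,\dots,b_r$, where $s,r\ge1$, and a walk $P_{ij}$ from $a_i$ to $b_j$ for every pair $(i,j)$. The vertices need not be distinct, and a walk may be a single vertex. The routing has *load at most $p$* if every vertex of $H$ lies on $P_{ij}$ for at most $p\cdot sr$ pairs $(i,j)$. Every nonempty graph has a routing of load at most 1.

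**Lemma 1.** *Fix a graph $H$ with a routing of load at most $p$. Given a 3-CNF formula with $m$ clauses, one can construct in time $2^{6pm}\mathrm{poly}(m)$ a colored graph $G$ with $O(2^{3pm})$ vertices whose colorful copies of $H$ are in bijection with the satisfying assignments.*

*Proof.* Split the clauses into $s$ groups of at most $m/s+1$ clauses each. Let $X_i$ be the set of variables occurring in group $i$. The *type* of a variable $x$ is the set $\{i: x\in X_i\}$.

Deal the variables of each type as evenly as possible into piles $Y_1,\dots,Y_r$. Each $X_i$ is a union of at most $2^s$ entire type classes, and rounding costs at most one variable per class. Hence
$$|X_i\cap Y_j|\;\le\;\frac{|X_i|}{r}+2^s\;\le\;\frac{3m}{sr}+3+2^s. \tag{1}$$

Let the walk $P_{ij}$ carry the variables $X_i\cap Y_j$. That is, give each vertex $z$ of $H$ the bag
$$B_z=\bigcup_{(i,j):\ z\in P_{ij}} (X_i\cap Y_j).$$
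The bags have three properties.

- **(a)** $|B_z|\le 3pm+O(1)$. This follows from (1), since the union has at most $psr$ terms and $s,r$ are constants.
- **(b)** The variables of each clause lie in a common bag. Indeed, $X_i\subseteq B_{a_i}$, because all the walks $P_{i1},\dots,P_{ir}$ start at $a_i$.
- **(c)** For each variable $x$, the set $\{z:x\in B_z\}$ is nonempty and connected in $H$. Indeed, if $x\in Y_j$, this set is the union of the walks $P_{ij}$ with $x\in X_i$, and all of them end at $b_j$.

The vertices of $G$ of color $z$ are the assignments $B_z\to\{0,1\}$ that satisfy every clause whose variables all lie in $B_z$. For $zz'\in E(H)$, join a vertex of color $z$ to a vertex of color $z'$ if they agree on $B_z\cap B_{z'}$. By (a), listing all assignments and comparing all pairs meets the stated size and time bounds.

Restricting a satisfying assignment to the bags gives a colorful copy. Conversely, by (c), the members of a colorful copy are the restrictions of a unique assignment to all variables. By (b), that assignment satisfies every clause. ∎

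**Corollary 2.** *Assume ETH, and let $\varepsilon$ be as in the Fact. If $H$ has a routing of load at most $p$, then $\mathrm{ColSub}(H)$ has no $O(n^{\varepsilon/(6p)})$-time algorithm. The same holds for $\#\mathrm{ColSub}(H)$ under #ETH.*

*Proof.* Let $c=\varepsilon/(6p)$; we may assume $c\ge1$. By Lemma 1, such an algorithm would solve 3-SAT, or #3-SAT, in time
$$2^{6pm}\mathrm{poly}(m)+O(2^{3pcm})\le 2^{6pcm}\mathrm{poly}(m)=2^{\varepsilon m}\mathrm{poly}(m).\qquad∎$$

**Proof of Theorem A.** By Corollary 2, it suffices to find $H_k$ with a routing of load at most $4\log k/k$; then $\alpha=\varepsilon/24$ works. For $k\in\{2,3\}$ this bound exceeds 1, so take a path. For $k\ge4$, choose $\ell\ge1$ with $2^{\ell+1}\le k<2^{\ell+2}$.

We use the de Bruijn graph with each vertex split in two. For each word $w\in\{0,1\}^\ell$, take two adjacent vertices $w^-$ and $w^+$. Also make $u^+$ adjacent to $w^-$ whenever $w$ arises from $u$ by deleting the first bit and appending a bit. Every word has two successors and two predecessors, so all degrees are at most 3. Add isolated vertices to reach $k$ vertices, and call the result $H_k$.

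For $u,v\in\{0,1\}^\ell$, slide a window of length $\ell$ across the concatenation $uv$. It shows words $u=w_0,w_1,\dots,w_\ell=v$. Let $P_{uv}$ be the walk
$$w_0^-,\ w_0^+,\ w_1^-,\ w_1^+,\ \dots,\ w_\ell^-,\ w_\ell^+$$
from $u^-$ to $v^+$. These walks form a routing.

A given word appears in a given window position for exactly a $2^{-\ell}$ fraction of the strings $uv$. There are $\ell+1$ positions, so the load is at most $(\ell+1)2^{-\ell}\le 4\log k/k$. ∎

## 3. Proof of Theorem B

We recall the definitions from [3]. The blow-up $H\boxtimes K_t$ replaces each vertex of $H$ by a clique of $t$ clones, and each edge by a complete bipartite graph. A vertex set $X$ is *matching-linked* if every collection of disjoint pairs from $X$ can be joined by vertex-disjoint paths. If $\lambda_t$ is the largest size of a matching-linked set in $H\boxtimes K_t$, then
$$\gamma(H)=\liminf_{t\to\infty}\lambda_t/t.$$
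Clearly $1\le\gamma(H)\le|V(H)|$.

**Proof of Theorem B.** Fix $t$ and a matching-linked set $\{x_1,\dots,x_s\}$ in $H\boxtimes K_t$ with $s/t\ge\gamma(H)/2$. Let $a_i=b_i$ be the vertex of $H$ of which $x_i$ is a clone.

For each residue $h$ modulo $s$, the pairs $\{x_i,x_j\}$ with $i\ne j$ and $i+j\equiv h$ are disjoint. Join them by disjoint paths and project these paths to $H$. This defines walks $P_{ij}$ for all $i\neq j$, where $P_{ji}$ is the reverse of $P_{ij}$. Let $P_{ii}$ be the single vertex $a_i$.

A vertex of $H$ has $t$ clones, so it lies on at most $t$ projected paths for each $h$. It therefore lies on $P_{ij}$ for at most $2st+s\le3st$ pairs $(i,j)$. The load is at most $3t/s\le6/\gamma(H)$, and Corollary 2 gives the theorem with $\alpha=\varepsilon/36$. ∎

The routing depends only on $H$, so it is built into the reduction and never has to be computed.

## 4. Further consequences

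Corollary 2 also gives short proofs of the lower bounds in terms of average degree [3, Theorem 1.4] and treewidth [13]. As before, the counting versions follow too.

### 4.1 Average degree

We use Mader's theorem that a graph of average degree at least $4s$ has an $s$-connected subgraph [5, Theorem 1.4.3]. The Thomas–Wollan linkage theorem used in [3] is not needed.

**Proposition 3.** *A graph $H$ of average degree $d>0$ has a routing of load at most $16/d$. Hence ETH excludes time $O(n^{\varepsilon d/96})$ for $\mathrm{ColSub}(H)$.*

*Proof.* We may assume $d\ge4$. Let $s=\lfloor d/4\rfloor\ge d/8$. Choose distinct vertices $a_1,\dots,a_s$ in an $s$-connected subgraph, and put $b_i=a_i$.

By the fan version of Menger's theorem, for each $i$ there are paths $P_{i1},\dots,P_{is}$ from $a_i$ to $a_1,\dots,a_s$ that pairwise share only $a_i$. A vertex $z$ lies on at most one of them unless $z=a_i$. So $z$ lies on at most $2s$ paths in total, and the load is at most $2/s\le16/d$. ∎

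### 4.2 Treewidth

We use the standard fact that a graph of treewidth $t$ contains a *well-linked* set $W$ of $t$ vertices [15]; see also [7]. This means that any two disjoint sets $A,B\subseteq W$ of equal size are joined by $|A|$ vertex-disjoint paths.

The argument follows the duality approach of Leighton and Rao [12], with the random partition of Călinescu, Karloff and Rabani [1]. We give it in full, so no approximate max-flow min-cut theorem is assumed.

**Proposition 4.** *A graph $H$ of treewidth $t\ge2$ has a routing of load $O(\log t/t)$. Hence ETH excludes time $O(n^{\alpha t/\log t})$ for $\mathrm{ColSub}(H)$, for a universal $\alpha>0$.*

*Proof.* Take $W$ as above. It lies in one component, so we may assume that $H$ is connected. Put $h=1+\frac12+\dots+\frac1t$. A *spider* consists of a vertex $b$ and one path from each vertex of $W$ to $b$. Let $c(T,z)$ be the number of paths of the spider $T$ that contain $z$.

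> **Claim.** For every probability distribution $\mu$ on $V(H)$, some spider $T$ satisfies $\sum_z\mu(z)c(T,z)\le1+5h$.

Given the claim, the minimax theorem provides a distribution on spiders under which $c(T,z)$ has expectation at most $1+5h$ for every $z$. Since $c$ is a finite integer matrix, this distribution can be taken rational. It is then uniform on a list $T_1,\dots,T_r$, with repetitions allowed. Let $P_{ij}$ be the path of $T_j$ from the $i$th vertex of $W$. This routing has load at most $(1+5h)/t$, as required.

It remains to prove the claim. The *weight* of a path is the sum of $\mu$ over its vertices, including its ends. Let $d(u,v)$ be the least weight of a $u$–$v$ path, and put $R=5h/t$.

Choose $\rho\in[0,R]$ uniformly, and independently order $W$ uniformly at random. Say that $a\in W$ *reaches* $z$ if $d(a,z)-\mu(z)\le\rho$. The *owner* of $z$ is the first vertex of $W$ that reaches $z$, if there is one. Let $S$ be the set of vertices $z$ that have an owner $a$ with $d(a,z)>\rho$.

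*Step 1: we can take $|S|\le t/5$.* Fix $z$, and list $W$ as $w_1,\dots,w_t$ by nondecreasing $d(\cdot,z)$. Suppose $z\in S$ has owner $w_i$. Then $\rho$ lies in the interval $[d(w_i,z)-\mu(z),\,d(w_i,z))$. Moreover, all of $w_1,\dots,w_i$ reach $z$, so $w_i$ comes first among them in the random order. These two independent events have joint probability at most $\mu(z)/(Ri)$. Summing over $i$ and $z$ gives $\mathbb E|S|\le h/R=t/5$. Fix an outcome with $|S|\le t/5$.

*Step 2: some component $C$ of $H-S$ contains more than half of $W$.* Suppose not. Collect components in decreasing order of their number of vertices in $W$, until more than $t/5$ vertices of $W$ have been collected. At most $t/2$ have then been collected, so the other components contain at least $t-t/5-t/2>t/5$. Thus $S$ separates two disjoint subsets of $W$ of size $|S|+1$. This contradicts well-linkedness.

*Step 3: all of $C$ is within distance $R$ of one vertex.* If $z\in C$ has owner $a$, then $d(a,z)\le\rho$, so $a$ reaches every neighbor of $z$. Each neighbor therefore has an owner that comes no later than $a$. Every vertex of $W\cap C$ reaches itself, so by connectivity all vertices of $C$ have owners. By symmetry, adjacent vertices of $C$ have the same owner. Thus $C$ has a single owner $b$, and $d(b,z)\le R$ for all $z\in C$.

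Finally, join each vertex of $W\cap C$ to $b$ by a path of weight at most $R$. Link $W\setminus C$ to a subset of $W\cap C$ by disjoint paths, which have total weight at most 1. Extend these to $b$ along the paths just chosen, and shorten the resulting walks to paths. We obtain a spider whose paths have total weight at most $1+tR=1+5h$. This proves the claim. ∎

### 4.3 A version without ETH

The Satisfiability Hypothesis (SH) of Stearns and Hunt [16] is weaker than ETH [8] and is unaffected by the reported refutations. It is equivalent to the statement that, for every $\eta>0$, 3-SAT with $m$ clauses has no $2^{O(m^{1-\eta})}$-time algorithm [14, Lemma 2.1].

Our reduction applies to SH once $k$ is allowed to grow with $m$. A bound of the following kind can also be extracted from the embedding theorem of [11]. We include it to show that the simpler proof retains this use.

**Proposition 5.** *Assume SH, and let $H_k$ be the graphs of Section 2. For all constants $C\ge2$ and $0<\delta<1$, no algorithm, given $k$ and $G$, solves $\mathrm{ColSub}(H_k)$ in time $2^{O(k^C)}n^{O(k^{1-\delta})}$.*

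*Proof.* Give each occurrence of a variable its own copy, and tie the copies together by a cycle of implications. This multiplies $m$ by at most 4, and every variable now occurs in at most three clauses. Each $X_i$ is then a union of at most $s^2$ type classes, so $2^s$ can be replaced by $s^2$ in (1).

Take $k=2^{\ell+1}=\Theta(m^{1/(2C)})$. The routing of Section 2 has $s=r=k/2$, and each vertex lies on at most $s\log k$ walks. Since $k^4=O(m)$, every bag has size at most
$$s\log k\cdot\left(\frac{3m}{s^2}+3+s^2\right)=O\!\left(\frac{m\log k}{k}\right).$$
The routing and the bags are computable in time $\mathrm{poly}(m)$. So both the size of $G$ and the time to construct it are $2^{O(m\log k/k)}$. The supposed algorithm would therefore solve 3-SAT in time
$$2^{O(\sqrt m\,+\,mk^{-\delta}\log k)}\le2^{O(m^{1-\delta/(4C)})},$$
contradicting SH. ∎
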